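\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RN}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}
\newtheorem*{rem*}{Remark}

\title{A short proof of the unitarizability theorem for deformations of
Kleinian singularities of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantization of a Kleinian singularity of type $A$ is determined by a
polynomial $P$. Klyuev [arXiv:2003.11508] related the unitarizability of
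its regular bimodule to the number of roots of $P$ in the strip
$|\Re x|<1$. We give a short self-contained proof of his theorem. The
positive statements come from one contour shift. The negative statement,
previously obtained by approximation or by Fourier analysis, comes from
the Cauchy--Schwarz inequality applied to explicit telescoping products.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P\in\RN[ix]$ be a polynomial of degree $n\geq 1$. Thus $P$ is real
on $i\RN$, and its roots are symmetric under $\alpha\mapsto-\ovl{\alpha}$.
Let $\mc{A}$ be the $\CN$-algebra with generators $e,f,h$ and relations
\[
[h,e]=2e,\qquad [h,f]=-2f,\qquad ef=P(h-1),\qquad fe=P(h+1).
\]
It is a quantization of the Kleinian singularity $\CN^2/C_n$, see~\cite{Ho}.
The formulas $\ovl{e}=-f$, $\ovl{f}=-e$, $\ovl{h}=-h$ define an antilinear
involution of $\mc{A}$ with $\ovl{ab}=\ovl{a}\,\ovl{b}$.

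\begin{defn}
A sesquilinear form on $\mc{A}$, linear in the first argument, is
\emph{invariant} if
\[
(au,v)=(u,v\ovl{a}),\qquad (ua,v)=(u,\ovl{a}v)
\]
for all $a,u,v\in\mc{A}$. The regular bimodule $\mc{A}$ is
\emph{unitarizable} if it carries an invariant positive definite
Hermitian form.
\end{defn}

For $n=2$ such forms correspond to spherical unitary representations of
$\mathrm{SL}(2,\CN)$. For larger $n$ they arise in three-dimensional
superconformal field theory~\cite{BPR}. Our subject is the main theorem
of~\cite{K1}.

\begin{thr}[Klyuev]
\label{ThrMain}
Let $s$ be the number of roots of $P$ in the strip $|\Re x|<1$, counted
with multiplicity.
\begin{enumerate}
\item If $s\geq 3$, then $\mc{A}$ is unitarizable.
\item Let $n=2m$ and let the leading coefficient of $P$ be $(-1)^m$.
\begin{enumerate}
\item If $s\geq 1$, then $\mc{A}$ is unitarizable.
\item If every root $\alpha$ of $P$ has $|\Re\alpha|>1$, then $\mc{A}$
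is not unitarizable.
\end{enumerate}
\end{enumerate}
\end{thr}

The original proof of 1 and 2(a) combines a supporting hyperplane
argument, a count of winding numbers and a study of finite-dimensional
bimodules. Statement 2(b) is proved there by an iterated polynomial
approximation with control of the argument along $i\RN$. Etingof, Klyuev,
Rains and Stryker~\cite{EKRS} later classified all invariant positive
definite forms, which is a stronger result. They write every trace as an
integral with correction terms, and test positivity using the density of
polynomials in weighted function spaces. Klyuev~\cite{K3} extended the
classification to abelian Coulomb branches by another method. He shows
that the exponential generating function of a trace is meromorphic, and
that it is bounded for real arguments when the trace is positive.

Our proof does not describe the space of traces, and it uses no
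approximation theorem, moment problem or Fourier transform. The new part
is the proof of 2(b). We exhibit polynomials $U_N$ such that positivity
forces the sequence $U_N(\alpha)$ to be bounded at a certain root $\alpha$
of $P$. For $\Re\alpha>1$ this contradicts the divergence of the harmonic
series.

The article is arranged as follows. Section~\ref{SecBimodule} restates
unitarizability in terms of a functional on $\CN[x]$, constructs such a
functional and deduces Theorem~\ref{ThrMain}. The estimate needed for 2(b)
concerns only polynomials in one variable and is proved in the appendix.
No result of the cited papers is used in the proofs.

\begin{rem}
Several ingredients are borrowed. Lemma~\ref{LemCriterion} is the
reduction of~\cite[Section~3.2]{K1}. The weight in
Proposition~\ref{PropConstruction} belongs to the family
of~\cite[Proposition~3.1]{EKRS}; special cases appear in~\cite{DPY} and
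in~\cite[Section~3.4]{K1}, where the construction is credited to Etingof,
Rains and Stryker. We only note that a monomial numerator suffices, with
its exponent read off from one sign at infinity. The functional $\Lambda$
of the appendix occurs in~\cite[Section~3.5]{K1}, in an argument credited
to Petrov.

The idea of playing a bound from positivity against the growth produced
by a root is that of~\cite{K2,K3}. It is most direct for the $q$-Weyl
algebras of~\cite{K2}, which contain the analogues of the exponentials
$\exp(th)$. The algebra $\mc{A}$ does not contain them, and our products
take their place.
\end{rem}

\section{The regular bimodule}
\label{SecBimodule}

\subsection{Invariant forms and traces}

For $R\in\CN[x]$ put $R^*(x)=\ovl{R}(-x)$. Then $RR^*=|R|^2$ on $i\RN$,
and $\ovl{R(h)}=R^*(h)$.

The relations give $R(h)e=eR(h+2)$ and $R(h)f=fR(h-2)$. Hence $\mc{A}$ is
the direct sum of the $\operatorname{ad}h$-weight spaces
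$\mc{A}_{2l}=e^l\CN[h]$ and $\mc{A}_{-2l}=f^l\CN[h]$, $l\geq 0$. The space
$\mc{A}_0=\CN[h]$ is a polynomial ring, because $\mc{A}$ acts on $\CN[x]$
by $hS=xS$, $eS=S(x-2)$, $fS=P(x+1)S(x+2)$. We identify $\mc{A}_0$ with
$\CN[x]$.

\begin{lem}
\label{LemCriterion}
The bimodule $\mc{A}$ is unitarizable if and only if there is a linear map
$T\colon\CN[x]\to\CN$ such that for all $S\in\CN[x]$ and all nonzero
$R\in\CN[x]$
\begin{gather}
T\bigl((PS)(x+1)\bigr)=T\bigl((PS)(x-1)\bigr),\label{EqTrace}\\
T(RR^*)>0,\label{EqPos0}\\
T\bigl((PRR^*)(x-1)\bigr)<0.\label{EqPos2}
\end{gather}
\end{lem}

\begin{proof}
General elements of $\mc{A}_2$ and $\mc{A}_{-2}$ are $a=eR(h+1)$ and
$b=fS(h-1)$. They satisfy
\begin{equation}
\label{EqProducts}
\begin{gathered}
ab=(PRS)(h-1),\qquad ba=(PRS)(h+1),\\
a\ovl{a}=-(PRR^*)(h-1).
\end{gathered}
\end{equation}

Given an invariant positive definite form, put $T(u)=(u,1)$. Invariance
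gives $(u,v)=T(u\ovl{v})$ and $T(uv)=(v,\ovl{u})=T(vu)$.
By~\eqref{EqProducts}, the restriction of $T$ to $\mc{A}_0$
satisfies~\eqref{EqTrace}--\eqref{EqPos2}.

Conversely, extend $T$ by zero to the other weight spaces.
By~\eqref{EqTrace} and~\eqref{EqProducts} we have $T(uv)=T(vu)$ for
$u=e,f,h$ and all $v$, hence for all $u,v$. So $(u,v)=T(u\ovl{v})$ is an
invariant form, and distinct weight spaces are orthogonal.

We show by induction on $l\geq 0$ that $(u,u)>0$ for $u=e^lR(h)$,
$R\neq 0$. The cases $l=0,1$ are~\eqref{EqPos0} and~\eqref{EqPos2}. For
$l\geq 2$ put $c=e^{l-1}R(h)$. Then
\[
(ec,ec)=-T(ecf\ovl{c})=-T(cf\ovl{c}e)=(cf,cf),
\]
and this is positive because $cf=e^{l-2}P(h-1)R(h-2)$. The equality
$(\ovl{u},\ovl{u})=(u,u)$ takes care of negative weights. Thus $(u,u)>0$
for all $u\neq 0$, and the form is Hermitian by polarization.
\end{proof}

\subsection{Construction of a positive definite form}

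Put $k=1$ if $P(iy)>0$ for large positive $y$, and $k=2$ otherwise.

\begin{prop}
\label{PropConstruction}
If $s>k$, then $\mc{A}$ is unitarizable.
\end{prop}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_s$ be the roots of $P$ in the strip
$|\Re x|<1$. Write $z=e^{\pi ix}$ and define
\[
E(z)=\prod_{j=1}^s\bigl(z+e^{\pi i\alpha_j}\bigr),\qquad
w(x)=\frac{z^k}{E(z)},
\]
\[
v(x)=-P(x)w(x\pm1)=(-1)^{k+1}\frac{P(x)z^k}{E(-z)}.
\]
Since $0<k<s$, both $w$ and $v$ decay exponentially as $|\Im x|\to\infty$,
uniformly for $|\Re x|\leq 1$.

We claim that $w$ and $v$ are positive on $i\RN$, where $z>0$. The monic
polynomial $E$ has real coefficients by the symmetry of the roots of $P$.
It has no roots in $[0,\infty)$ because $|\Re\alpha_j|<1$. So $E>0$ on
$[0,\infty)$, and $w>0$ on $i\RN$. The zeros of $E(-e^{\pi ix})$ in the
closed strip $|\Re x|\leq 1$ are exactly $\alpha_1,\ldots,\alpha_s$, with
multiplicities. Therefore $v$ is holomorphic on the closed strip and has
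no zeros in the open strip. Being real on $i\RN$, it has constant sign
there. As $x\to+i\infty$ we have $E(-z)\to E(0)>0$, so this sign is
positive by the choice of $k$.

Let $T(R)=\int_{i\RN}R(x)w(x)\,|dx|$. Then~\eqref{EqPos0} holds. By
Cauchy's theorem, for either sign,
\[
T\bigl((PS)(x\pm1)\bigr)=-\int_{\pm1+i\RN}S(x)v(x)\,|dx|
=-\int_{i\RN}S(x)v(x)\,|dx|.
\]
This gives~\eqref{EqTrace}, and for $S=RR^*$ it gives~\eqref{EqPos2}. Now
apply Lemma~\ref{LemCriterion}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{ThrMain}]
In case 1 we have $s\geq 3>k$, so Proposition~\ref{PropConstruction}
applies.

In case 2(a) we have $P(iy)=y^{2m}+\cdots$, so $k=1$. The roots outside
the open strip come in pairs $\alpha\neq-\ovl{\alpha}$, so $s$ is even.
Hence $s\geq 2>k$, and Proposition~\ref{PropConstruction} applies again.

For 2(b), suppose that $\mc{A}$ is unitarizable.
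Lemma~\ref{LemCriterion} gives $T$ satisfying~\eqref{EqTrace}
and~\eqref{EqPos0}. By Proposition~\ref{PropRoots} of the appendix, $P$
has a root with $|\Re\alpha|\leq 1$, contrary to the hypothesis.
\end{proof}

\begin{rem*}
The proof of 2(b) does not use the parity of $n$ or the leading
coefficient of $P$.
\end{rem*}

\section{Appendix}

\subsection{Telescoping products}

For $N\geq 1$ define
\begin{gather*}
B_N(x)=\prod_{j=0}^{N-1}\Bigl(1+\frac{x}{2j+1}\Bigr),\qquad
U_N(x)=\prod_{j=0}^{N}\Bigl(1+\frac{x-1}{2j+1}\Bigr),\\
G_N(x)=x\prod_{j=1}^{N}\Bigl(1+\frac{1-x^2}{4j^2-1}\Bigr).
\end{gather*}
Up to normalization, these are the classical rising and central factorial
polynomials with step $2$.

\begin{lem}
We have
\begin{gather}
U_N(x+1)=\Bigl(1+\frac{x}{2N+1}\Bigr)B_N(x),\qquad
U_N(x-1)=\frac{x-1}{2N+1}\,B_N(x),\label{EqU}\\
G_N(x+1)-G_N(x-1)=2B_N(x)B_N(-x).\label{EqG}
\end{gather}
\end{lem}

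\begin{proof}
The first identity is immediate, and the second follows from
\[
U_N(x-1)=\frac{(x-1)(x+1)\cdots(x+2N-1)}{1\cdot3\cdots(2N+1)}.
\]
Next,
\begin{align*}
G_N(x+1)&=(x+1)\prod_{j=1}^N\frac{(2j+1+x)(2j-1-x)}{(2j+1)(2j-1)}\\
&=\Bigl(1+\frac{x}{2N+1}\Bigr)B_N(x)B_N(-x).
\end{align*}
Add to this the same equality with $-x$ in place of $x$. Since $G_N$ is
odd, the result is~\eqref{EqG}.
\end{proof}

\subsection{Location of the roots}

\begin{prop}
\label{PropRoots}
Let $P\in\CN[x]$ be nonzero, and suppose that a linear map
$T\colon\CN[x]\to\CN$ satisfies~\eqref{EqTrace} and~\eqref{EqPos0}. Then
$P$ has a root $\alpha$ with $|\Re\alpha|\leq 1$.
\end{prop}

\begin{proof}
By~\eqref{EqPos0}, $T(RS^*)$ is a Hermitian inner product on $\CN[x]$. Its
norm satisfies $\|S^*\|=\|S\|$, so the Cauchy--Schwarz inequality reads
$|T(RS)|\leq\|R\|\,\|S\|$. Put
\[
\Lambda(S)=T\bigl(S(x+1)-S(x-1)\bigr).
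\]
By~\eqref{EqTrace}, $\Lambda$ factors through the finite-dimensional
algebra $\CN[x]/(P)$. It is nonzero, since $\Lambda(x)=2T(1)>0$.

\medskip\noindent
\emph{Step 1: the norms $\|B_N\|$ are bounded.}
Choose a submultiplicative norm $\nu$ on $\CN[x]/(P)$ with $\nu(1)=1$, for
instance an operator norm. For all $N$,
\[
\nu(G_N)\leq\nu(x)\prod_{j=1}^{\infty}
\Bigl(1+\frac{\nu(1-x^2)}{4j^2-1}\Bigr)<\infty.
\]
So the numbers $\Lambda(G_N)$ are bounded. By~\eqref{EqG} they are equal
to $2\|B_N\|^2$.

\medskip\noindent
\emph{Step 2: choice of a root.}
The polynomials $D$ with $\Lambda(D\,\CN[x])=0$ form a proper ideal
containing $P$. Write a generator of this ideal as $(x-\alpha)Q(x)$. Then
$P(\alpha)=0$. Since $x-\alpha$ divides $S(x)-S(\alpha)$, we have
\begin{equation}
\label{EqEval}
\Lambda(QS)=S(\alpha)\Lambda(Q)\qquad\text{for all } S\in\CN[x].
\end{equation}
Here $\Lambda(Q)\neq 0$, since otherwise $Q$ would belong to the ideal.

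\medskip\noindent
\emph{Step 3: the numbers $U_N(\alpha)$ are bounded.}
By~\eqref{EqEval} and~\eqref{EqU},
\[
U_N(\alpha)\Lambda(Q)=\Lambda(QU_N)=T(B_NQ_N),
\]
where
\[
Q_N(x)=Q(x+1)+\frac{xQ(x+1)-(x-1)Q(x-1)}{2N+1}.
\]
The norms $\|Q_N\|$ are bounded by the triangle inequality. The claim now
follows from Step~1 and $|T(B_NQ_N)|\leq\|B_N\|\,\|Q_N\|$.

\medskip
If $\Re\alpha>1$, then
\[
|U_N(\alpha)|\geq\prod_{j=0}^N\Bigl(1+\frac{\Re\alpha-1}{2j+1}\Bigr)
\geq(\Re\alpha-1)\sum_{j=0}^N\frac{1}{2j+1}\longrightarrow\infty,
\]
which contradicts Step~3. Hence $\Re\alpha\leq 1$.

Finally, the functional $R\mapsto T(R(-x))$ satisfies~\eqref{EqPos0},
and it satisfies~\eqref{EqTrace} for the polynomial $P(-x)$. For this
functional $\Lambda(S)$ is replaced by $-\Lambda(S(-x))$, so in Step~2 we
may choose the root $-\alpha$. The same argument gives
$-\Re\alpha\leq 1$.
\end{proof}

\end{document}
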